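\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sht}{\mathrm{sht}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{The $p$-cyclic McKay correspondence for algebraic groups}
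\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be an automorphism of order $p$ of a smooth connected
algebraic group in characteristic $p$. Such an action is in general not
linearizable, even formally. We attach rational weights to $\sigma$ and
use them to construct a log resolution of the quotient variety, to decide
when the quotient is canonical or log canonical, and to compute its
stringy point count in closed form. For a vector group, the formula is
Yasuda's. For an abelian variety, the stringy invariant satisfies the
Poincar\'e duality whenever it is finite, and the quotient is canonical as
soon as the fixed locus has codimension at least five.
\end{abstract}

\maketitle

\section{Introduction}

The wild McKay correspondence expresses the stringy invariant of a
quotient variety in characteristic $p$ as a weighted count of Galois
extensions of a power series field. It began with Yasuda's study
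\cite{Y14} of a linear representation $V$ of $G=\ZZ/(p)$. There the
weights are read off from the Jordan blocks, and a single integer $D_V$
governs both the convergence of the count and the singularities of $V/G$
(see also \cite{Y19}).

A wild action on a smooth variety need not be locally linear, so the
linear theory does not describe wild quotients in general. Non-linear
actions appear in the first of the problems posed in \cite[Section 7]{Y14}.
The correspondence has since been proved for them as an identity between
two integrals \cite{Y17,Y24}. Evaluating the integrals is another matter.
It has been done for further linear actions \cite{TaY,TvY}, whereas the
survey \cite[Section 9]{Y21} records one non-linear computation, for an
involution of a curve. That survey asks for the value of the integral in
the non-linear case, whether it is rational, and whether it satisfies the
Poincar\'e duality. It also asks for criteria for wild quotients to be log
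terminal.

We answer these questions for all automorphisms of order $p$ of all smooth
connected algebraic groups. Let $Y$ be such a group, of dimension $d$,
over a perfect field $k$ of characteristic $p$. It need not be affine or
commutative. Let $\sigma$ be a group automorphism of order $p$, and put
$G=\langle\sigma\rangle$ and $X=Y/G$. We will define non-negative rational
numbers $a_1,\dots,a_d$, the \emph{weights} of $\sigma$. Let $m$ be a
common denominator of them, and put
\[
D_Y:=\sum_{i=1}^{d}a_i,\qquad
\sht_Y(j):=\sum_{i=1}^{d}\left\lfloor\frac{ja_i}{p}\right\rfloor .
\]
For each positive integer $j$ prime to $p$, we will also define a variety
$B_j$. It is the quotient by $\mu_j$ of the zero set of an explicit vector
field (Definition \ref{def:Bj}). Our main result is the following.

\begin{thm}[Theorems \ref{thm:resolution}, \ref{thm:klt} and \ref{thm:formula}]
\label{thm:main}
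Suppose that the fixed locus of $\sigma$ has codimension at least two.
\begin{enumerate}
\item $X$ has a log resolution.
\item $X$ is canonical if and only if it is log terminal, if and only if
$D_Y>p-1$. It is log canonical if and only if $D_Y\ge p-1$.
\item If $k=\FF_q$ and $D_Y>p-1$, then the stringy point count of $X$ is
\[
\sharp_{\st}X=\sharp X(k)+\frac{q-1}{1-q^{m(p-1-D_Y)}}
\sum_{\substack{0<j<pm\\ p\nmid j}}
\sharp B_j(k)\,q^{\,j-1-\lfloor j/p\rfloor-\sht_Y(j)} .
\]
\end{enumerate}
\end{thm}

For a representation $V$, a Jordan block of size $n$ contributes the
weights $0,1,\dots,n-1$, and $B_j=V^G$. Thus (3) becomes the
point-counting form of \cite[Theorem 1.1]{Y14}. In general the weights are
not integers. For example, the sign involution of an elliptic curve in
characteristic two has weight $1$ if the curve is ordinary and $1/3$ if it
is supersingular, although it acts trivially on the tangent space in both
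cases.

For abelian varieties the theorem yields the Poincar\'e duality (Corollary
\ref{cor:duality}) and the following statement.

\begin{thm}[Theorems \ref{thm:abelian} and \ref{thm:kummer}]
Let $Y$ be an abelian variety.
\begin{enumerate}
\item If the fixed locus of $\sigma$ has codimension at least five, then
$X$ is canonical. The hypothesis is automatic for $p\ge11$, and five
cannot be replaced with four.
\item If $p=2$ and $d\ge3$, then the Kummer variety $Y/\{\pm1\}$ is
canonical unless $Y$ is a superspecial threefold. In that case it is log
canonical but not log terminal.
\end{enumerate}
\end{thm}

The second assertion is the higher-dimensional counterpart of the results
of Shioda \cite{Shioda} and Katsura \cite{Katsura} on Kummer surfaces. A
resolution theorem in large characteristic has recently been announced by
Perry and Schreieder \cite{PS}. Here $p$ is arbitrary, and for abelian
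varieties it is necessarily at most $2d+1$.

The proof rests on a filtration of $\cO_Y$: the smallest one which has
reduced associated graded ring and which $\sigma-1$ shifts by one. Because
it is canonical, it is compatible with the group law. Its associated cone
is therefore a reduced group scheme, and this forces the filtration to be
monomial in suitable coordinates. Minimality then shows that the leading
term of $\sigma-1$ is a vector field with no zeros outside the zero
section. Every twisted arc respects the filtration, which is what allows
us to count them.

Several ingredients come from earlier work. We use weighted blowups in the
form of deformations to weighted normal cones \cite{Wlo}. Weighted blowups
were applied to vector fields in \cite{MP} and to $\alpha_p$-quotients in
\cite{Posva}. The strategy of blowing up until the criterion of Kir\'aly
and L\"utkebohmert \cite{KL} applies is used in \cite{Totaro}, and
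resolutions of linear $p$-cyclic quotients are studied in \cite{FL}. The
decomposition of arcs according to Artin--Schreier extensions is from
\cite{Y14,Y17}.

Section \ref{sec:filtration} constructs the filtration and determines its
structure. Section \ref{sec:resolution} contains the resolution and the
criterion for log terminality. In Section \ref{sec:arcs} we compute the
volume of twisted arcs, and in Section \ref{sec:stringy} we deduce the
formula for the stringy invariant. Section \ref{sec:abelian} treats
abelian varieties. Section \ref{sec:remarks} says what is left open.

\subsection{Convention}

The field $k$ is perfect of characteristic $p>0$, and $Y,\sigma,G,X$ are
as above. We write $\delta:=\sigma-\mathrm{id}$ on any ring with a
$G$-action. Then
\begin{equation}\label{eq:leibniz}
\delta^p=0,\qquad \delta(fg)=\delta(f)\sigma(g)+f\delta(g).
\end{equation}
We denote by $e$ the identity of $Y$, by $I_\sigma$ the ideal sheaf of the
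fixed scheme, and by $Z$ the fixed locus with its reduced structure. It is
a smooth subgroup, with ideal sheaf $I_Z$ and codimension $c$. We put
$\NN':=\{j\in\ZZ\mid j>0,\ p\nmid j\}$.

\section{The canonical filtration}\label{sec:filtration}

In this section we define the weights. We assume that $k$ is algebraically
closed. The filtration to be constructed is canonical, so it descends to
any perfect field of definition of $(Y,\sigma)$.

\subsection{Admissible filtrations}

Let $W$ be a quasi-projective variety with a $G$-action. By the
\emph{infimum} of a family of coherent ideal sheaves, we mean the largest
coherent ideal sheaf contained in all of them.

\begin{defn}
An \emph{admissible filtration} on $W$ is a decreasing family
$(F^\lambda)_{\lambda\in\RR_{\ge0}}$ of coherent ideal sheaves such that:
\begin{enumerate}
\item $F^0=\cO_W$ and $F^\lambda F^\mu\subset F^{\lambda+\mu}$;
\item for $\lambda>0$, $F^\lambda$ is the infimum of the $F^\mu$ with
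$\mu<\lambda$;
\item if $f^n\in F^{n\lambda}$ for some $n>0$, then $f\in F^\lambda$;
\item $\delta F^\lambda\subset F^{\lambda+1}$ on every $G$-stable open
subset.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:smallest}
There is a smallest admissible filtration $F_W$. If $\phi:W\to W'$ is an
equivariant morphism, then $\phi^*$ maps $F_{W'}^\lambda$ into
$F_W^\lambda$.
\end{lem}

\begin{proof}
Let $F_W^\lambda$ be the infimum of the $\lambda$-th terms of all
admissible filtrations. Conditions (1) and (2) are clear. The ideal
generated by those $f$ with $f^n\in F_W^{n\lambda}$ is compatible with
localization. The ideal generated by $\delta F_W^\lambda$ is compatible
with localization at invariant functions. Hence both are coherent. They
lie in the $\lambda$-th and $(\lambda+1)$-th terms, respectively, of every
admissible filtration. This proves (3) and (4). For the last assertion,
note that the kernels of $\cO_{W'}\to\phi_*(\cO_W/F_W^\lambda)$ form an
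admissible filtration on $W'$.
\end{proof}

We call $F_W$ the \emph{canonical filtration}. We will bound it with the
help of valuations. Recall that regular parameters $z_1,\dots,z_r$ of a
regular local ring $R$ and positive numbers $b_1,\dots,b_r$ define a
\emph{monomial valuation} $v$. Its ideal $\{v\ge\lambda\}$ is generated by
the $z^\alpha$ with $\alpha\cdot b\ge\lambda$.

\begin{lem}\label{lem:monomial}
Suppose that $G$ acts on $R$, that $v(\delta f)\ge1$ for all $f\in R$, and
that $v(\delta z_i)\ge b_i+1$ for all $i$. Then for every equivariant
morphism $\Spec R\to W$, we have $v(F_W^\lambda)\ge\lambda$.
\end{lem}

\begin{proof}
We have $v(\sigma z_i)\ge b_i$. Applying (\ref{eq:leibniz}) to
$fz^\alpha$, we see that $\delta$ maps $\{v\ge\lambda\}$ into
$\{v\ge\lambda+1\}$. Hence $v$ defines an admissible filtration on $W$.
\end{proof}

\subsection{The structure of the filtration}

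From now on, let $F:=F_Y$. Put $F^{>\lambda}:=\sum_{\mu>\lambda}F^\mu$ and
$\gr:=\bigoplus_\lambda F^\lambda/F^{>\lambda}$. By (3), this is a sheaf
of reduced rings.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item $F^{>0}=I_Z$, and $I_Z\subset F^{1/N}$ for some integer $N>0$.
\item Each $F^\lambda/F^{>\lambda}$ is a locally free $\cO_Z$-module of
constant rank. In any bounded range of $\lambda$, there are only finitely
many distinct $F^\lambda$.
\item $F^{2dn}\subset\fm_e^n$ for every $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $I_Z^N\subset I_\sigma\subset F^1$ for some $N$, so
$I_Z\subset F^{1/N}$. On the other hand, the filtration equal to $I_Z$ in
all positive degrees is admissible.

(2) Translations by $Z(k)$ commute with $\sigma$, so they preserve $F$.
They act transitively on $Z(k)$. This gives the first assertion, and shows
that a nonzero quotient $F^\mu/F^\lambda$ has support $Z$. The second
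assertion follows because $\cO_Y/F^\lambda$ has finite length at a generic
point of $Z$.

(3) Since $\sigma$ is unipotent on $\fm_e/\fm_e^2$, there are parameters
$z_1,\dots,z_d$ at $e$ with
$\delta z_i\in(z_{i+1},\dots,z_d)+\fm_e^2$. Apply Lemma
\ref{lem:monomial} with $b_i=d+i$.
\end{proof}

\begin{prop}\label{prop:group}
The group law of $Y$ induces a structure of group scheme on the cone
$C:=\Spec_Z\gr$. The projection $C\to Z$ and the zero section $Z\to C$ are
homomorphisms.
\end{prop}

\begin{proof}
On $Y\times Y$, consider the filtration
$(F\boxtimes F)^\lambda:=\sum_\mu F^\mu\boxtimes F^{\lambda-\mu}$. Its
jumps form a discrete set, and its associated graded ring is
$\gr\boxtimes\gr$. This ring is reduced because $k$ is perfect, which
gives condition (3). Condition (4), for the diagonal action, follows from
(\ref{eq:leibniz}). So $F\boxtimes F$ is admissible.

The multiplication $Y\times Y\to Y$ is equivariant. By Lemma
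\ref{lem:smallest}, it pulls $F^\lambda$ back into
$(F\boxtimes F)^\lambda$. Likewise the inversion preserves $F$, and
$F^{>0}$ vanishes at $e$. The group axioms now pass to the associated
graded rings.
\end{proof}

\begin{thm}\label{thm:structure}
There are positive rational numbers $a_1,\dots,a_c$ and generators
$x_1,\dots,x_c$ of $I_Z$ near $e$ such that, near $e$,
\begin{equation}\label{eq:monomial}
F^\lambda=(x^\alpha\mid\alpha\cdot a\ge\lambda)
\quad\text{for all }\lambda .
\end{equation}
By translation, the same description holds near every point of $Z$.
\end{thm}

\begin{proof}
Let $H$ be the fiber of $\gr$ at $e$. Then $\Spec H$ is the kernel of
$C\to Z$, and $C\cong\Spec H\times Z$ as a scheme. Hence $H$ is a reduced
graded Hopf algebra with $H_0=k$. By Lemma \ref{lem:basic}, the dimension
of $H_{\le\lambda}$ is the length of $\cO_Y/F^{>\lambda}$ at a generic
point of $Z$, and this is $O(\lambda^c)$.

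The subalgebra generated by $H_{\le\mu}$ is a finitely generated reduced
Hopf algebra, so it is smooth. Being positively graded, it is the
polynomial ring on any minimal set of homogeneous generators. By the
growth bound, there are at most $c$ such generators. They remain part of a
minimal set when $\mu$ increases. Thus $H$ is itself a polynomial ring on
$r\le c$ homogeneous elements, of degrees $a_1,\dots,a_r$, say.

Lift these elements to $x_i\in F^{a_i}\cO_{Y,e}$. By Nakayama's lemma, the
$x_i$ generate the stalk of $\gr$ over $\cO_{Z,e}$. Hence
(\ref{eq:monomial}) holds in $\cO_{Y,e}$ modulo $F^\mu$ for every $\mu$.
By Lemma \ref{lem:basic}(3) and Krull's intersection theorem, it holds in
$\cO_{Y,e}$. In particular the $x_i$ generate $I_Z$ at $e$, and $r=c$.
Take a neighborhood of $e$ on which $Z$ is irreducible and is defined by
the $x_i$. For $\lambda>0$, both sides of (\ref{eq:monomial}) are
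$I_Z$-primary there, the left side by Lemma \ref{lem:basic}(2). So they
agree on this neighborhood.

It remains to prove that the $a_i$ are rational. For $b\in\RR_{>0}^c$, let
$v_b$ be the monomial valuation with $v_b(x_i)=b_i$ on the local ring of
$Y$ at the generic point of the identity component of $Z$. For $f\ne0$,
the function $b\mapsto v_b(f)$ is the minimum of finitely many linear
forms with integer coefficients. Hence the conditions
\[
v_b(I_\sigma)\ge1,\qquad v_b(\delta x_i)\ge b_i+1\quad(1\le i\le c)
\]
define a rational polyhedron $P$, and $a\in P$. By Lemma
\ref{lem:monomial}, every positive $b\in P$ satisfies $b_i\ge a_i$ for all
$i$. So $a$ is not an interior point of any segment in $P$. It is
therefore a vertex of $P$, and is rational.
\end{proof}

\begin{defn}
Put $a_i:=0$ for $c<i\le d$. The numbers $a_1,\dots,a_d$ are the
\emph{weights} of $\sigma$.
\end{defn}

The weights are well defined up to order. Indeed, for $\lambda>0$, the
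number of $i$ with $a_i\ge\lambda$ is the dimension of the image of
$F^\lambda$ in $I_Z/\fm_eI_Z$. By Lemma \ref{lem:smallest} and the proof
of Proposition \ref{prop:group}, we have
$F_{Y\times Y'}=F_Y\boxtimes F_{Y'}$. So the weights of a product are
those of its factors taken together.

\begin{example}\label{ex:linear}
Let $Y$ be an indecomposable representation, with coordinates
$x_0,\dots,x_{n-1}$ such that $\delta x_i=x_{i+1}$ and
$\delta x_{n-1}=0$. Condition (4) forces $x_i\in F^i$, and the monomial
filtration with these weights is admissible. So the weights are
$0,1,\dots,n-1$. For any representation $V$, the invariants $D_V$ and
$\sht_V$ therefore agree with those of \cite{Y14}.
\end{example}

\subsection{The leading vector field}

By (\ref{eq:leibniz}), $\delta$ induces a derivation $\xi$ of $\gr$ of
degree one with $\xi^p=0$. We regard $\xi$ as a vector field on the smooth
variety $C$. Recall that $m$ is a common denominator of the weights, and
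put
\[
\cR:=\bigoplus_{n\in\ZZ}F^{n/m}u^{-n},\qquad\cY:=\Spec_Y\cR,
\]
where $F^\lambda=\cO_Y$ for $\lambda<0$. Locally along $Z$, the algebra
$\cR$ is generated by $u$ and the elements $x_i':=x_iu^{-ma_i}$,
$i\le c$. Hence $\cY$ is smooth, the divisor $\{u=0\}$ is $C$, and its
complement is $Y\times\GG_m$. We let $G$ act on $\cY$ with $\sigma u=u$.
Then $\delta\cR\subset u^m\cR$, and $u^{-m}\delta$ reduces to $\xi$ modulo
$u$.

\begin{prop}\label{prop:nozero}
The vector field $\xi$ has no zero on $C\setminus Z$.
\end{prop}

\begin{proof}
Suppose that some irreducible component of the zero set of $\xi$ is not
contained in $Z$. Let $R$ be the local ring of $\cY$ at its generic point,
and let $\mathfrak n$ be the maximal ideal of $R/(u)$. Since $\xi$ takes
values in $\mathfrak n$, it acts linearly on $\mathfrak n/\mathfrak n^2$.
This action is nilpotent. Hence $R$ has regular parameters
$u,z_1,\dots,z_r$ such that
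\[
\delta R\subset u^m(u,z_1,\dots,z_r),\qquad
\delta z_i\in u^m\bigl((u,z_{i+1},\dots,z_r)+(z_1,\dots,z_r)^2\bigr).
\]
Let $v$ be the monomial valuation with $v(u)=(1-\epsilon)/m$ and
$v(z_i)=\epsilon(r+i)$. Here $\epsilon>0$ is so small that
$v(u)\ge\epsilon(2r+1)$. Then $v(\delta R)\ge1$, and
\[
v(\delta z_i)\ge1-\epsilon+\epsilon(r+i+1)=v(z_i)+1 .
\]
By Lemma \ref{lem:monomial}, we have $v(x_i)\ge a_i$ for all $i\le c$. But
some $x_i'$ is a unit of $R$, and for this $i$ we have
$v(x_i)=(1-\epsilon)a_i$. This is a contradiction.
\end{proof}

For isolated fixed points, the weights satisfy strong arithmetic
constraints.

\begin{prop}\label{prop:cycles}
Suppose that $Z$ is finite. Then there are a permutation $\tau$ of
$\{1,\dots,d\}$ and integers $h_i\ge0$ such that
\[
p^{h_i}a_i=a_{\tau(i)}+1,\qquad
\dim_k\cO_{Y,e}/I_\sigma=\prod_{i=1}^d\frac{a_i+1}{a_i}=p^{h_1+\dots+h_d}.
\]
\end{prop}

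\begin{proof}
By Proposition \ref{prop:nozero}, the elements $\xi x_i$ form a regular
sequence in the polynomial ring $H$, of degrees $a_i+1$. They are the
initial forms of the generators $\delta x_i$ of $I_\sigma$. Hence they
generate the initial ideal $J$ of $I_\sigma$, and the colength is
$\prod(a_i+1)/a_i$.

Since $\sigma$ is a group automorphism, the coproduct $\Delta$ of $H$
satisfies $\Delta\xi=(\xi\otimes1+1\otimes\xi)\Delta$. So $H/J$ is a
finite-dimensional connected graded commutative Hopf algebra. By Borel's
theorem \cite[Theorem 7.11]{MM}, such an algebra is a tensor product of
algebras $k[y]/(y^{p^h})$ with $y$ homogeneous. Therefore
$J=(y_1^{p^{h_1}},\dots,y_d^{p^{h_d}})$ for some homogeneous coordinates
$y_i$ of $H$, of degrees $a_i$, and some $h_i\ge0$. Now compare the
degrees in the two minimal sets of generators of $J$.
\end{proof}

\section{Resolution and discrepancies}\label{sec:resolution}

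We now return to a perfect field $k$ and assume $c\ge2$. Let $\omega$ be a
nonzero left-invariant $d$-form on $Y$. The automorphism $\sigma$
multiplies it by a $p$-th root of unity, so it fixes $\omega$. The map
$Y\to X$ is \'etale in codimension one. Hence $\omega$ descends to a
generator of the canonical sheaf of $X$, and all discrepancies of $X$ are
integers.

Let $\cY^\circ\subset\cY$ be the complement of the common zeros of the
$F^{n/m}u^{-n}$, $n>0$. It is the union of $(Y\setminus Z)\times\GG_m$ and
$C\setminus Z$. Put $\cX^\circ:=\cY^\circ/G$, and let
$T\subset\cX^\circ$ be the divisor $\{u=0\}$.

\begin{lem}\label{lem:smoothquot}
The variety $\cX^\circ$ and the divisor $T$ are smooth. The divisor of the
form $\omega\wedge du/u$ on $\cX^\circ$ is $(m(D_Y-p+1)-1)T$.
\end{lem}

\begin{proof}
We may assume that $k$ is algebraically closed. Away from $u=0$ the action
is free, and there is nothing to prove. Let $R$ be the local ring of
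$\cY^\circ$ at a point of $C\setminus Z$. By Proposition
\ref{prop:nozero}, the ideal generated by $\delta R$ is $(u^m)$.

We use the following result \cite[Theorem 2]{KL}: if a group of order $p$
acts on a regular local ring $R$, and the ideal generated by $\delta R$ is
principal, then $R=R^G[f]$ for some $f$, this ring is free over $R^G$, and
$R^G$ is regular. So $\cX^\circ$ is smooth. Since $u$ is a regular
parameter of $R$, it is one of $R^G$, and $T$ is smooth.

Each $\sigma^if-f$ with $0<i<p$ generates $(u^m)$. Thus the different of
$R/R^G$ is $(u^{m(p-1)})$. On $\cY^\circ$, the substitution
$x_i=u^{ma_i}x_i'$ shows that $\omega\wedge du/u$ is $u^{mD_Y-1}$ times a
generator of the canonical sheaf. Dividing by the different gives the last
assertion.
\end{proof}

\begin{thm}\label{thm:resolution}
There is a proper birational morphism $\tilde X\to X$ with $\tilde X$
smooth, such that the exceptional locus and the preimage of the image of
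$Z$ are supported on a simple normal crossing divisor, the latter being a
union of components.
\end{thm}

\begin{proof}
The grading of $\cR$ gives a $\GG_m$-action on $\cX^\circ$. This variety
is covered by invariant affine open subsets, each carrying an invertible
homogeneous function of positive degree. Hence $[\cX^\circ/\GG_m]$ is a
smooth tame stack with finite diagonalizable stabilizers, and
$[T/\GG_m]$ is a smooth divisor on it. Its coarse space is
$(\operatorname{Proj}\bigoplus_{n\ge0}F^{n/m})/G$. This is projective over
$X$, and the complement of the divisor is $(Y\setminus Z)/G$.

Bergh's destackification theorem \cite[Theorem 1.2]{Bergh} applies to a
smooth tame stack with diagonalizable stabilizers and a simple normal
crossing divisor on it. It gives a functorial sequence of blowups with
smooth centers and root constructions, after which the coarse space is
smooth and the total transform of the divisor has simple normal crossings
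on it. By functoriality, nothing is changed over $(Y\setminus Z)/G$. We
take the resulting coarse space as $\tilde X$.
\end{proof}

\begin{thm}\label{thm:klt}
The variety $X$ is canonical if and only if it is log terminal, if and
only if $D_Y>p-1$. It is log canonical if and only if $D_Y\ge p-1$.
\end{thm}

\begin{proof}
The first equivalence holds because discrepancies are integers. Let $v$ be
a divisorial valuation of $k(X)$ with center on $X$, and let $A_X(v)$ be
its log discrepancy. Extend $v$ to $k(Y)$. If the center of the extension
lies in $Z$, put $\nu:=\min_{i\le c}v(x_i)/(ma_i)$. Otherwise put
$\nu:=0$. Define a valuation of $k(X)(u)$ by
\[
\tilde v\Bigl(\sum_nf_nu^n\Bigr):=\min_n\,(v(f_n)+n\nu).
\]
It is a multiple of a divisorial valuation. By the choice of $\nu$, it has
a center on $\cX^\circ$.

Suppose that $v$ is given by a prime divisor on a normal model $X'$. On
$X'\times\mathbb A^1$, the valuation $\tilde v$ is monomial with respect
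to this divisor and $\{u=0\}$. Hence the log discrepancy of $\tilde v$
relative to the form $\omega\wedge du/u$ is $A_X(v)$. Computing the same
number on $\cX^\circ$ by Lemma \ref{lem:smoothquot}, we get
\begin{equation}\label{eq:discrep}
A_X(v)=\bigl(A_{\cX^\circ}(\tilde v)-\nu\bigr)+m(D_Y-p+1)\nu .
\end{equation}
The first term is non-negative because $\cX^\circ$ and $T$ are smooth, and
it is positive if $\nu=0$. This proves that the stated inequalities are
sufficient.

Conversely, the valuation of a component of $T$ is $\GG_m$-invariant. So,
up to scaling, it is of the form $\tilde v$, where $v$ corresponds to its
image in $\cX^\circ/\GG_m$. For this valuation the first term of
(\ref{eq:discrep}) vanishes and $\nu>0$. Hence the inequalities are
necessary.
\end{proof}

\section{Twisted arcs}\label{sec:arcs}

In this section and the next, let $k=\FF_q$ and $K=k((t))$. We fix a
ramified $G$-extension $E/K$ with ramification jump $j\in\NN'$. Choose a
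uniformizer $s$ of $E$ with $t\equiv s^p\bmod s^{p+1}$, and write
\[
\delta s=\beta s^{j+1}+(\text{higher terms}),\qquad\beta\in k^*.
\]
Let $J_E$ be the group of $G$-equivariant morphisms $\Spec\cO_E\to Y$. We
call them \emph{twisted arcs}. The group $J_E$ is a compact open subgroup
of $Y_E(K)$, where $Y_E$ is the twist of $Y_K$ by $E$. The form $\omega$
is defined over $K$ on $Y_E$, and so gives a left Haar measure $\vol$. Our
aim is to compute $\vol(J_E)$.

\subsection{Leading coefficients}

\begin{defn}\label{def:Bj}
Let $C_j\subset C$ be the common zero locus of the homogeneous functions
whose degree $\lambda$ satisfies $j\lambda\notin\ZZ$. We let $\GG_m$ act
on $C_j$ with weight $j\lambda$ on functions of degree $\lambda$. Let
$\varepsilon_j$ be the corresponding Euler vector field, so that
$\varepsilon_jf=j\lambda f$. The vector field $\xi$ is tangent to $C_j$,
and we put
\[
S_{j,\beta}:=\{\text{zeros of }\xi-\beta\varepsilon_j\text{ on }C_j\},
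\qquad B_j:=S_{j,1}/\mu_j .
\]
\end{defn}

Let $\gamma\in J_E$. We have $\ord_s\delta h\ge\ord_sh+j$ for all
$h\in\cO_E$. Hence the ideals $\{f\mid\ord_s\gamma^*f\ge j\lambda\}$ form
an admissible filtration, also after extending scalars to $\bar k$.
Therefore
\begin{equation}\label{eq:order}
\ord_s\gamma^*f\ge j\lambda\qquad(f\in F^\lambda).
\end{equation}
Send $f\in F^\lambda$ to the coefficient of $s^{j\lambda}$ in $\gamma^*f$,
which is understood to be zero if $j\lambda\notin\ZZ$. This defines a
point $\rho(\gamma)\in C_j(k)$. By the construction of the group law of
$C$, the map $\rho$ is a homomorphism. Comparing the coefficients of
$s^{j\lambda+j}$ in $\gamma^*\delta f=\delta\gamma^*f$, we find that
$\rho(\gamma)\in S_{j,\beta}(k)$.

\begin{thm}\label{thm:volume}
The map $\rho:J_E\to S_{j,\beta}(k)$ is surjective, and its kernel has
volume $q^{-d-\sht_Y(j)}$. Hence
\[
\vol(J_E)=\sharp S_{j,\beta}(k)\,q^{-d-\sht_Y(j)}.
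\]
\end{thm}

The proof occupies the rest of this section.

\subsection{A model over $\cO_E$}

Fix $z\in Z(k)$. Choose coordinates $x_1,\dots,x_d$ at $z$ whose first $c$
members are as in Theorem \ref{thm:structure}. They can be chosen over
$k$, since they are lifts of minimal homogeneous generators of the fiber
of $\gr$. Put
\[
n_i:=\lceil ja_i\rceil,\qquad y_i:=x_is^{-n_i},\qquad
A:=(\cO_{Y,z}\otimes_k\cO_E)[y_1,\dots,y_c].
\]
The algebra $A$ is essentially smooth over $\cO_E$, and
$\bar A:=A/sA=\cO_{Z,z}[y_1,\dots,y_c]$. By (\ref{eq:order}), every
twisted arc through $z$ lifts uniquely to a section of $\Spec A$.

We have $F^\lambda\subset s^{\lceil j\lambda\rceil}A$. It follows that the
diagonal action of $G$ preserves $A$, and that $\delta A\subset s^jA$. Let
$\theta$ be the derivation of $\bar A$ induced by $s^{-j}\delta$. On the
graded ring $\bar A[s^{\pm1}]$ associated with the $s$-adic filtration of
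$A[1/s]$, the operator $\delta$ induces the derivation
\[
\partial=s^j\tilde\theta,\qquad
\tilde\theta:=\theta+\beta s\frac{d}{ds}.
\]
Since $\delta^p=0$, we have
\[
0=\partial^p=s^{pj}\prod_{i=0}^{p-1}(\tilde\theta+ij\beta).
\]
As $p\nmid j$, the derivation $\theta$ is diagonalizable, with eigenvalues
in $\FF_p\beta$.

\begin{lem}\label{lem:class}
Let $w$ be a $k$-point of $\Spec\bar A$ over $z$. There is an equivariant
section through $w$ if and only if $\theta$ vanishes at $w$. In that case,
write the eigenvalues of $\theta$ on the cotangent space at $w$ as
$-e_1\beta,\dots,-e_d\beta$ with $0\le e_i<p$. Then the equivariant
sections through $w$ form a set of volume
\[
q^{-d-\sum_i(n_i-e_i)/p}.
\]
\end{lem}

\begin{proof}
Suppose that $\gamma$ is an equivariant section through $w$, and let
$f\in A$. Since $\delta\cO_E\subset(s^{j+1})$, we have
$\gamma^*\delta f\in(s^{j+1})$. Hence $(\theta\bar f)(w)=0$.

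Conversely, suppose that $\theta$ vanishes at $w$. Choose parameters
$\bar\eta_1,\dots,\bar\eta_d$ of $\bar A$ at $w$ with
$\theta\bar\eta_i=-e_i\beta\bar\eta_i$. Then
$\partial(s^{e_i}\bar\eta_i)=0$. The element $g:=-s^{-j}/(j\beta)$
satisfies $\partial g=1$, so
\[
\partial^{p-1}(-g^{p-1}s^{e_i}\bar\eta_i)=s^{e_i}\bar\eta_i .
\]
Apply $\delta^{p-1}$ to a lift of $-g^{p-1}s^{e_i}\bar\eta_i$. We get a
$G$-invariant function $\zeta_i=s^{e_i}\eta_i$, where $\eta_i$ lifts
$\bar\eta_i$.

The completion of $A$ at $w$ is $\cO_E[[\eta_1,\dots,\eta_d]]$. So a
section through $w$ is given by arbitrary values $\eta_i\in s\cO_E$. It is
equivariant if and only if the values of the $\zeta_i$ lie in $K$. Since
$K\cap s^{e_i+1}\cO_E=tk[[t]]$, the functions $\zeta_i$ identify the set
of equivariant sections with $(tk[[t]])^d$. Finally, $\omega$ is a unit
multiple of $s^{\sum(n_i-e_i)}d\zeta_1\wedge\dots\wedge d\zeta_d$, and
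$|s|=q^{-1/p}$. This gives the volume.
\end{proof}

\subsection{The zeros of $\theta$}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Write $\delta x_i=\sum_\alpha c_{i\alpha}x^\alpha$, where
$c_{i\alpha}\in\cO_{Y,z}$ and the $x^\alpha$ are monomials in
$x_1,\dots,x_c$ with $\alpha\cdot a\ge a_i+1$. Then
\begin{equation}\label{eq:theta}
\theta y_i=-n_i\beta y_i+\sum_{\alpha\cdot n=n_i+j}\bar c_{i\alpha}y^\alpha .
\end{equation}
Grade $\bar A$ by giving $\cO_{Z,z}$ degree zero and $y_i$ degree
$n_i-ja_i$. A monomial in the above sum has degree
$n_i+j-j\alpha\cdot a\le n_i-ja_i$. Thus $\theta$ does not increase
degrees. The subring of degree zero is generated over $\cO_{Z,z}$ by the
$y_i$ with $ja_i\in\ZZ$. It is the coordinate ring of $C_j$ over
$\cO_{Z,z}$, and $\theta$ acts on it as $\xi-\beta\varepsilon_j$. If a
twisted arc $\gamma$ passes through $w$, then the image of $w$ in $C_j$ is
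$\rho(\gamma)$.

Let $b\in S_{j,\beta}(k)$ lie over $z$. Then $\theta$ acts on the
coordinate ring $k[y_i\mid ja_i\notin\ZZ]$ of the fiber over $b$. This
action is diagonalizable and preserves the filtration by degree. Choose
homogeneous coordinates of the associated graded ring which are
eigenvectors, and lift them to eigenvectors. The lifts are coordinates on
the fiber, and $\theta$ is diagonal in them. So the zeros of $\theta$ on
the fiber form an affine space over $k$. In particular there is a rational
zero. By Lemma \ref{lem:class}, the map $\rho$ is surjective.

Now let $z=e$, and let $b$ be the identity of $C$. In the coordinates just
found, we see that $\theta$ has the same eigenvalues on the cotangent
space at all of its zeros over $b$. We compute them at the point $y=0$. A
linear term in the sum in (\ref{eq:theta}) is a multiple of some $y_l$
with $n_l=n_i+j$. So the linear part of $\theta$ is triangular, with
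eigenvalues $-n_i\beta$. Those of the fiber direction are the ones with
$ja_i\notin\ZZ$.

Hence $(n_i-e_i)/p=\lfloor n_i/p\rfloor$ in Lemma \ref{lem:class}.
Moreover there are $q^r$ rational zeros over $b$, where $r$ is the number
of $i$ with $ja_i\notin\ZZ$ and $p\mid n_i$. These are exactly the $i$ for
which $\lfloor n_i/p\rfloor=\lfloor ja_i/p\rfloor+1$; for the other $i$,
the two floors agree. Therefore
\[
\vol(\ker\rho)=q^{r-d-\sum_i\lfloor n_i/p\rfloor}=q^{-d-\sht_Y(j)}.
\]
The other fibers of $\rho$ are cosets of the kernel, so they have the same
volume.
\end{proof}

\section{Stringy invariants and the McKay correspondence}\label{sec:stringy}

We keep the assumptions $k=\FF_q$ and $c\ge2$, and sum the volumes found
above over all Artin--Schreier extensions.

\subsection{An explicit formula}

Put $U:=(Y\setminus Z)/G$. The \emph{stringy point count} of $X$ is
\[
\sharp_{\st}X:=q^d\int_{X(k[[t]])\cap U(K)}|\omega|
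\]
(see \cite{Y17}). Suppose that $X$ is log terminal, and write
$K_{\tilde X/X}=\sum_ib_iE_i$ on a log resolution. Then the change of
variables formula gives Batyrev's expression
\begin{equation}\label{eq:batyrev}
\sharp_{\st}X=\sum_I\sharp E_I^\circ(k)\prod_{i\in I}\frac{q-1}{q^{b_i+1}-1},
\qquad E_I^\circ:=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i .
\end{equation}
In particular, $\sharp_{\st}X$ is the number of rational points of any
crepant resolution.

\begin{thm}\label{thm:formula}
We have
\[
\sharp_{\st}X=\sharp X(k)+(q-1)\sum_{j\in\NN'}
\sharp B_j(k)\,q^{\,j-1-\lfloor j/p\rfloor-\sht_Y(j)} .
\]
The series converges if and only if $D_Y>p-1$, and then its sum is the one
given in Theorem \ref{thm:main}(3).
\end{thm}

\begin{proof}
A point of $U(K)$ determines a $G$-torsor $E$ over $K$, and it has exactly
$p$ lifts to $Y_E(K)$. Since $Y\to X$ is finite, the point is integral if
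and only if its lifts are. The points of $Y_E(K)$ lying on $Z$ form a set
of measure zero. Defining $J_E$ for unramified torsors in the same way as
before, we get
\[
\sharp_{\st}X=\frac{q^d}{p}\sum_{E\in H^1(K,G)}\vol(J_E).
\]

The $p$ unramified torsors contribute the average number of rational
points of the $p$ twists of $Y$ over $k$. This is the number of
Frobenius-stable $G$-orbits in $Y(\bar k)$, namely $\sharp X(k)$.

The torsors with jump $j$ are given by the equations
$g^p-g=bt^{-j}+\cdots$ with $b\in k^*$ and $\delta g=1$. For each $b$
there are $pq^{j-1-\lfloor j/p\rfloor}$ of them \cite[Section 2]{Y14}.
Since $g=b^{1/p}s^{-j}+\cdots$, we have $-j\beta b^{1/p}=1$. So
$b\mapsto\beta$ is a permutation of $k^*$. By Theorem \ref{thm:volume},
these torsors contribute
\[
q^{\,j-1-\lfloor j/p\rfloor-\sht_Y(j)}\sum_{\beta\in k^*}\sharp S_{j,\beta}(k).
\]

The last sum counts the rational points of the variety
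$\mathbf S_j\subset C_j\times\GG_m$ whose fiber over $\beta$ is
$S_{j,\beta}$. The vector field $\xi$ has weight $j$ for the
$\GG_m$-action on $C_j$. Hence $\GG_m$ acts on $\mathbf S_j$, with weight
$j$ on $\beta$, and its orbits correspond to the points of $B_j$. Each
orbit defined over $k$ is a torsor under a quotient of $\GG_m$ by a finite
subgroup, and so has $q-1$ rational points. Thus
$\sharp\mathbf S_j(k)=(q-1)\sharp B_j(k)$, which proves the first formula.

Replacing $j$ with $j+pm$ changes neither $C_j$ nor $\varepsilon_j$, so it
does not change $\mathbf S_j$. It adds $m(p-1-D_Y)$ to the exponent of
$q$. Since $B_j(k)$ contains the class of the identity, the remaining
assertions follow.
\end{proof}

\subsection{Rationality and the Poincar\'e duality}

For a $k$-variety $W$, let $P(W;T)\in\ZZ[T]$ be its virtual Poincar\'e
polynomial, defined by the weights of Frobenius on compactly supported
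cohomology. Put $\chi(W):=P(W;1)$. The \emph{stringy Poincar\'e function}
$P_{\st}(X;T)$ is obtained from (\ref{eq:batyrev}) by replacing point
counts with these polynomials and $q$ with $T^2$. Its value at $T=1$ is
the \emph{stringy Euler number} $\chi_{\st}(X)$.

\begin{cor}\label{cor:duality}
Suppose $D_Y>p-1$.
\begin{enumerate}
\item $P_{\st}(X;T)$ is the rational function obtained from Theorem
\ref{thm:main}(3) by the same replacement. In particular,
\[
\chi_{\st}(X)=\chi(X)+\frac{1}{m(D_Y-p+1)}
\sum_{0<j<pm,\ p\nmid j}\chi(B_j),
\]
and this is the Euler characteristic of any crepant resolution of $X$.
\item If $Y$ is an abelian variety, then
$T^{2d}P_{\st}(X;T^{-1})=P_{\st}(X;T)$.
\end{enumerate}
\end{cor}

\begin{proof}
The two expressions for $\sharp_{\st}X$ agree over every finite extension
of $k$. After clearing denominators, we get two virtual varieties with the
same point counts over all these fields. They have the same virtual
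Frobenius eigenvalues, and hence the same Poincar\'e polynomial. This
proves (1).

For (2), we follow \cite{Batyrev}. In terms of the smooth proper varieties
$E_I:=\bigcap_{i\in I}E_i$ on the resolution of Theorem
\ref{thm:resolution}, we have
\[
P_{\st}(X;T)=\sum_IP(E_I;T)\prod_{i\in I}
\left(\frac{T^2-1}{T^{2b_i+2}-1}-1\right).
\]
The substitution $T\mapsto T^{-1}$ multiplies $P(E_I;T)$ by
$T^{-2(d-|I|)}$, and each factor of the product by $T^{-2}$.
\end{proof}

\subsection{Examples}

\begin{example}
In Example \ref{ex:linear} we have $m=1$. The equations of $S_{j,1}$ are
$x_{i+1}=jix_i$, where $x_n:=0$. They force $x_1=\dots=x_{n-1}=0$. So for
a representation $V$ with $l$ Jordan blocks, $B_j=\mathbb A^l$. This gives
the formula of \cite{Y14}.
\end{example}

In the next two examples, $p=2$, $\sigma=-1$, and $k$ is enlarged so that
all the finite sets involved consist of rational points. The fixed scheme
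of $\sigma$ on an elliptic curve has length $2$ at the origin in the
ordinary case and $4$ in the supersingular case. By Proposition
\ref{prop:cycles}, the weight is $1$ or $1/3$, and $\xi$ is a nonzero
multiple of $x^2\partial_x$ or $x^4\partial_x$, respectively.

\begin{example}
Let $Y$ be the product of an ordinary and a supersingular elliptic curve.
Then $D_Y=4/3$ and $m=3$. Over each of the two fixed points, $B_1$, $B_3$
and $B_5$ have $2$, $4$ and $2$ points, and the three exponents of $q$ are
zero. So each singular point contributes $1+8q$ to $\sharp_{\st}X$. This
agrees with the fact that it is a rational double point of type $D_8$
\cite{Katsura}.
\end{example}

\begin{example}
Let $Y$ be the fourth power of a supersingular elliptic curve. Again
$D_Y=4/3$ and $m=3$. The varieties $B_1$ and $B_5$ are single points, and
$B_3$ has $1+(4^4-1)/3=86$ points. The unique singular point contributes
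$1+q+86q^2+q^3$.
\end{example}

\section{Quotients of abelian varieties}\label{sec:abelian}

In this section, $Y$ is an abelian variety and $k$ is algebraically
closed. An automorphism of order $p$ of the underlying variety either acts
freely or is a group automorphism for a suitable origin. So our results
cover all of them.

\begin{lem}\label{lem:jensen}
Suppose that $Z$ is finite. Then $p-1$ divides $2d$, and
\[
D_Y\ge\frac{d}{p^{2/(p-1)}-1}.
\]
If equality holds, then all weights are equal and $Z=\{e\}$. If $2d=p-1$,
then $D_Y=d^2/2$.
\end{lem}

\begin{proof}
Since $\sigma-1$ is an isogeny, $\sigma$ is a root of the $p$-th
cyclotomic polynomial. Hence $p-1$ divides $2d$, and the fixed scheme has
length $\deg(\sigma-1)=p^{2d/(p-1)}$. The function $\log(1+1/a)$ is
strictly convex for $a>0$. By Proposition \ref{prop:cycles},
\[
\left(1+\frac{d}{D_Y}\right)^d\le\prod_i\left(1+\frac1{a_i}\right)
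\le p^{2d/(p-1)} .
\]
This proves the inequality and the assertion about equality.

Suppose $2d=p-1$. Then $\sum h_i\le1$ in Proposition \ref{prop:cycles}.
Every cycle of $\tau$ contains an index with $h_i>0$, as we see by summing
the relations $p^{h_i}a_i=a_{\tau(i)}+1$ over the cycle. So $\tau$ is a
single cycle, and exactly one $h_i$ is nonzero. The weights are then
$a,a+1,\dots,a+d-1$, where $pa=a+d$. Thus $a=1/2$ and $D_Y=d^2/2$.
\end{proof}

\begin{thm}\label{thm:abelian}
If $c\ge5$, then $X$ is canonical. This applies whenever $p\ge11$. There
is an example with $c=4$ in which $X$ is not log terminal.
\end{thm}

\begin{proof}
Let $Y'$ be the quotient of $Y$ by the identity component of $Z$. It has
dimension $c$. Since $\sigma$ has finite order, it acts on $Y'$ with
finitely many fixed points. In particular $c\ge(p-1)/2$, which gives the
second assertion.

Coordinates on $Y'$ as in Theorem \ref{thm:structure} pull back to
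generators of $I_Z$ at $e$. By Lemma \ref{lem:smallest}, a coordinate of
weight $\lambda$ pulls back into $F_Y^\lambda$. Hence $D_Y\ge D_{Y'}$. By
Theorem \ref{thm:klt}, it suffices to show that $D_{Y'}>p-1$. We apply
Lemma \ref{lem:jensen} to $Y'$.

For $p=2,3,5$, it gives the lower bounds $5/3$, $5/2$ and $5/(\sqrt5-1)$,
respectively. Each exceeds $p-1$. For $p\ge7$ we have $p^2<2^{p-1}$, so it
gives $D_{Y'}>c$. This is enough if $c\ge p-1$. In the remaining case
$2c=p-1$, and $D_{Y'}=c^2/2>2c$.

For the last assertion, let $p=3$. The automorphism $x\mapsto x+1$ of the
elliptic curve $y^2=x^3-x$ has a single fixed point, of length three. Its
weight is therefore $1/2$. On the fourth power of this curve, we have
$D_Y=2=p-1$.
\end{proof}

Recall that an abelian variety is \emph{superspecial} if it is a product
of supersingular elliptic curves. By Oort's theorem \cite{Oort}, this
holds if and only if the kernel of its Frobenius morphism is $\alpha_p^d$.

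\begin{thm}\label{thm:kummer}
Let $p=2$, $\sigma=-1$ and $d\ge3$. Then $X$ is canonical unless $Y$ is a
superspecial threefold. In that case $X$ is log canonical but not log
terminal.
\end{thm}

\begin{proof}
By Lemma \ref{lem:jensen}, we have $D_Y\ge d/3\ge1$. A superspecial
threefold has weights $1/3,1/3,1/3$, so $D_Y=1$ for it.

Conversely, suppose $D_Y=1$. Then $d=3$, all weights are $1/3$, and the
fixed scheme $Y[2]$ is connected. Its ideal is generated by the
$\delta x_i$, which lie in $F^{4/3}=\fm_e^4$. As for any connected finite
group scheme, its coordinate ring has the form
$k[y_1,y_2,y_3]/(y_i^{2^{h_i}})$. Here $h_i\ge2$ and $\sum h_i=6$, so all
$h_i$ equal $2$. Thus $Y[2]$ is the kernel of the second iterate of
Frobenius. It follows that Frobenius and Verschiebung have the same kernel
on the Frobenius twist of $Y$. This kernel is then $\alpha_2^3$, and $Y$
is superspecial. Theorem \ref{thm:klt} completes the proof.
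\end{proof}

\section{Remarks on future problems}\label{sec:remarks}

\subsection{General actions}

We have not settled the problems of \cite{Y21} for arbitrary non-linear
actions. The canonical filtration exists for every action of $\ZZ/(p)$ on
a smooth quasi-projective variety. In Section \ref{sec:filtration}, the
group law serves to show that this filtration is monomial. Without a group
law, we do not know whether it is finitely generated. If it is, its cone
may be singular.

We have not treated larger $p$-groups either. The twisted arcs of an
algebraic group still form a group in that case, but a single ramification
jump no longer controls them.

\subsection{The motivic formula}

By Theorem \ref{thm:resolution}, the stringy motive of a log terminal $X$
is given by a finite sum as in (\ref{eq:batyrev}). We have proved the
explicit formula only for its point count and its Poincar\'e function. We
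expect the same formula to hold in the Grothendieck ring used in
\cite{Y14}, with $[B_j]$ in place of $\sharp B_j(k)$.

\end{document}
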